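\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\l{\mathfrak l}\def\m{\mathfrak m}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\u{\mathfrak u}\def\z{\mathfrak z}
\def\b{\mathfrak b}\def\k{\Bbbk}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\E{\mathcal E}\def\R{\mathcal R}\def\Y{\mathcal Y}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}\newtheorem{question}{Question}[section]
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Varieties of simple modules over finite $W$-algebras}
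\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(\g,e)$ be the finite $W$-algebra of a nilpotent element $e$ in a complex semisimple Lie algebra $\g$. Premet related its variety of $1$-dimensional representations to the sheets through $e$. We describe the irreducible components of the scheme of $d$-dimensional simple $U(\g,e)$-modules for all $\g$, $e$ and $d$. Up to the component group of $e$, they correspond bijectively to the conjugacy classes of isolated $d$-dimensional simple modules attached to the Levi subalgebras and orbits from which $e$ is induced. We find the dimension and the associated variety of each component, and prove that the scheme is smooth at every module with regular central character. As applications, we extend Premet's formula for the Krull dimension to quotients with a polynomial identity, and find the order of growth in $p$ of the number of simple modules of dimension $dp^{(\dim G\cdot e)/2}$ over the reduced enveloping algebra.
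\end{abstract}
\maketitle

\section{\bf Introduction}
\subsection{}
Let $G$ be a simply connected semisimple complex algebraic group with Lie algebra $\g$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, possibly zero. Write $\O$ for the orbit of $e$, $S=e+\ker\ad f$ for the Slodowy slice, $H=U(\g,e)$ for the finite $W$-algebra, and $\Gamma$ for the component group of $C(e)=G_e\cap G_f$. For a Levi subalgebra $\l$ with centre $\z(\l)$ put $\l'=[\l,\l]$. A nilpotent $e_0\in\l'$ defines the decomposition class $\mathcal D(\l,e_0)=G\cdot(e_0+\z(\l)_{\rm reg})$.

The sheets $\mathcal S_1,\dots,\mathcal S_t$ through $e$ correspond to the conjugacy classes of pairs $(\l_i,e_i)$ such that $e_i$ is rigid in $\l_i'$ and $e$ is induced from $e_i$; see \cite{Bo}. Put
$$X_i=\mathcal S_i\cap S,\qquad r(e)=\max_i\,\dim\z(\l_i).$$

Premet \cite[Thm.~1.2]{P3} constructed a surjection from the set of components of ${\rm Spec}\,H^{\rm ab}$ onto the set of components of the $X_i$, such that each fibre contains a component of the same dimension as its image. He also obtained $\dim H^{\rm ab}=r(e)$. (We quote the theorem in the form recorded in \cite[1.2]{To}. Numbered references to \cite{P3} follow the arXiv version of September 2008.)

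Much more is now known for classical $\g$. Premet and Topley \cite{PT} decided when $H^{\rm ab}$ is a polynomial algebra. Topley \cite{To} proved that $H^{\rm ab}$ is reduced and that Premet's map is a dimension preserving bijection. Goodwin, Topley and Westaway \cite{GTW} showed that for non-rigid $e$ all $1$-dimensional modules come from Losev's parabolic induction \cite{Lo2}. In exceptional types the bijectivity fails \cite{P4}, and so does the last statement \cite{BrG}.

\subsection{}
In this paper we treat simple modules of every dimension, uniformly in all types. For $d\ge1$ let $\Rep_d$ be the scheme of algebra homomorphisms $H\to\Mat_d$, and put $\R_d=\Rep_d/\!/{\rm GL}_d$. Let $\E_d=\E_d(\g,e)$ be the open subscheme of $\R_d$ parametrising simple modules. Thus $\E_1={\rm Spec}\,H^{\rm ab}$. The group $\Gamma$ acts on $\R_d$ and $\E_d$. Its orbits on $\bigsqcup_d\E_d$ correspond, via a map $V\mapsto I_V$, to the primitive ideals of $U(\g)$ with associated variety $\overline\O$.

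A {\it datum} is a pair $(\l,I_0)$, where $\l$ is a Levi subalgebra of $\g$, possibly $\g$ itself, and $I_0$ is a primitive ideal of $U(\l')$. Let $\overline\O_0$ be the associated variety of $I_0$, let $e_0\in\O_0$, and let $V_0$ be a finite dimensional simple $U(\l',e_0)$-module with $I_{V_0}=I_0$. We speak of a datum {\it of degree $d$ for $\O$} if $\dim V_0=d$ and $\O$ is induced from $\O_0$. We call it {\it isolated} if $V_0$ is an isolated point of $\E_d(\l',e_0)$. Let $W(\l,I_0)$ be the stabiliser of $I_0$ in $N_G(\l)/L$, where $L$ is the Levi subgroup with Lie algebra $\l$. Losev's induction produces from $V_0$ a family of $d$-dimensional $H$-modules $V(z)$, $z\in\z(\l)^*$.

\begin{theorem}\label{A}
For all $\g$, $e$ and $d$, the $\Gamma$-orbits of irreducible components of $\E_d$ are in bijection with the $G$-conjugacy classes of isolated data of degree $d$ for $\O$. If a component $\Y$ corresponds to $(\l,I_0)$, then:
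\begin{itemize}
\item[(i)] a $\Gamma$-translate of $\Y$ consists of the simple modules among the $V(z)$, and $\dim\Y=\dim\z(\l)$;
\item[(ii)] the image of $\overline\Y$ in $\R_d/\Gamma$ has normalisation $\z(\l)^*/W(\l,I_0)$;
\item[(iii)] the integral root system of the central character of $I_0$ has the same rank as $\l'$;
\item[(iv)] the associated variety $\tau(\Y)\subseteq S$ of the ideal $\bigcap_{V\in\Y}\Ann_HV$ is an irreducible component of $S\cap\overline{\mathcal D(\l,e_0)}$, of dimension $\dim\Y$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{B}
\begin{itemize}
\item[(i)] For every $d$ we have $\dim\E_d\le r(e)$. In particular, all $\E_d$ are finite when $e$ is rigid.
\item[(ii)] If $U(\l_i',e_i)$ has a simple module of dimension $d$, then every component of $X_i$ equals $\tau(\Y)$ for a component $\Y$ of $\E_d$. Equality holds in {\rm(i)} if and only if such a module exists for some $i$ with $\dim\z(\l_i)=r(e)$.
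\item[(iii)] The largest classical Krull dimension of a quotient of $H$ satisfying a polynomial identity is $r(e)$.
\end{itemize}
\end{corollary}

Every finite $W$-algebra has a $1$-dimensional module; see \cite{P4}. So the case $d=1$ contains Premet's theorem, and it also accounts for the components that do not match any sheet. For instance, the non-induced modules of \cite{BrG} are isolated points.

\subsection{}
Our second theorem concerns the scheme structure. A central character is {\it regular} if its Harish-Chandra parameter has trivial stabiliser in the Weyl group. No integrality is required.

\begin{theorem}\label{C}
Let $V\in\E_d$ have regular central character. Then the scheme $\E_d$ is smooth at $V$, and every self-extension of $V$ on which the centre of $H$ acts by scalars splits. If $(\l,I_0)$ is the datum of the unique component through $V$ and $n=\dim\z(\l)$, then
$$\dim\Ext^1_H(V,V)=n,\qquad \varprojlim_N H/(\Ann_HV)^N\cong\Mat_d\big(\C[[x_1,\dots,x_n]]\big).$$
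\end{theorem}

Smoothness fails without regularity, already for $\mathfrak{so}_5$ and $d=1$; see Remark~\ref{sharp}. We do not describe the scheme structure at singular central characters, nor do we list the isolated modules.

\subsection{}
Put $\delta=\frac12\dim\O$ and $\k=\overline{\mathbb F}_p$. Take $e$ in a Chevalley $\Z$-form of $\g$, and let $\chi\in\g_\k^*$ correspond to $e$. The next result extends \cite[Thm.~1.4]{P3} to all $d$ and makes it quantitative.

\begin{corollary}\label{D}
Fix $d$, and let $N_d(p)$ be the number of simple modules of dimension $dp^\delta$ over the reduced enveloping algebra $U_\chi(\g_\k)$. If $\E_d=\varnothing$, then $N_d(p)=0$ for $p\gg0$. Otherwise there is $c>0$ such that
$$c^{-1}p^{\dim\E_d}\le N_d(p)\le c\,p^{\dim\E_d}\qquad(p\gg0).$$
\end{corollary}

\subsection{}
The closest precedent for Theorem~\ref{A} is the work of Borho and Joseph \cite{BJ} on sheets of primitive ideals, where the Goldie rank plays the role of $\dim V$; see also Soergel \cite{So}. Losev \cite[6.5]{Lo2} proved that induction gives finite morphisms of representation schemes. The additional point we need is that induction generically preserves simplicity. We prove this in Section~2 by adapting the reduction modulo $p$ of \cite[Sects.~3 and~4]{P3}. Section~3 contains the proofs of Theorem~\ref{A} and the corollaries. Theorem~\ref{C} is deduced in Section~4 from the Koszul grading of Bezrukavnikov and Mirkovi\'c \cite{BM}.

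\section{\bf Induced modules and reduction modulo $p$}
\subsection{}
We identify $\g$ with $\g^*$ so that $e$ corresponds to $\chi$. Let $Q=U(\g)\otimes_{U(\m)}\C_\chi$ be the generalised Gelfand--Graev module, so that $H=(\End_\g Q)^{\rm op}$. For an $H$-module $V$ put $I_V=\Ann_{U(\g)}(Q\otimes_HV)$. We use the following facts.
\begin{itemize}
\item[(W1)] The functor $Q\otimes_H-$ is an equivalence onto the category of $\g$-modules on which all $x-\chi(x)$, $x\in\m$, act locally nilpotently. The right $H$-module $Q$ has a basis of monomials $X^{\bf c}1_\chi$, ${\bf c}\in\Z_+^\delta$. For the Kazhdan filtrations, $[H_a,H_b]\subseteq H_{a+b-2}$, the algebra $\gr Q=\C[\chi+\m^\perp]$ is free over $\gr H$, and restriction identifies $\gr H$ with $\C[S]$. See \cite{GG} and \cite[Sect.~2]{P3}.
\item[(W2)] The centre of $H$ is the centre $Z$ of $U(\g)$. The group $C(e)$ acts on $H$ by filtered automorphisms, and its Lie algebra acts by inner derivations \cite{P2}. Hence $C(e)^\circ$ acts trivially on the scheme $\R_d$.
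\item[(W3)] The map $V\mapsto I_V$ sends the finite dimensional simple $H$-modules onto the primitive ideals with associated variety $\overline\O$. Its fibres are the $\Gamma$-orbits. See \cite[Thm.~4.2]{P3} and \cite[Thm.~1.2.2]{Lo1}.
\item[(W4)] If $E$ is a finite dimensional $\g$-module, then $E\otimes(Q\otimes_HV)\cong Q\otimes_HV'$ with $\dim V'=\dim E\cdot\dim V$; see \cite{Go}.
\end{itemize}
The simple locus of $\Rep_d$ is a principal ${\rm PGL}_d$-bundle over $\E_d$, and the tangent space to $\E_d$ at $V$ is $\Ext^1_H(V,V)$.

\subsection{}
Fix a Cartan subalgebra $\h$, with root system $\Phi$, Weyl group $W$ and weight lattice $\Lambda$. For $\lambda\in\h^*$ let $\Phi_\lambda=\{\alpha\in\Phi\mid\langle\lambda,\alpha^\vee\rangle\in\Z\}$, with Weyl group $W_\lambda$. For a Borel subalgebra $\b\supseteq\h$ let $M(\lambda)$ and $L(\lambda)$ be the Verma module and the simple module of highest weight $\lambda-\rho_\b$. Put $I_\b(\lambda)=\Ann L(\lambda)$. The classification of primitive ideals by left cells of $W_\lambda$ gives the following; see \cite[Kap.~5, 7, 16]{Ja1}.
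\begin{itemize}
\item[(P1)] Every primitive ideal with central character $\lambda$ equals $I_\b(w\lambda)$ for some $w\in W_\lambda$.
\item[(P2)] The ideal $I_\b(\lambda)$ depends on $\b$ only through the positive system that $\b$ defines in $\Phi_\lambda$.
\item[(P3)] For $w\in W_\lambda$, whether $I_\b(\lambda)=I_\b(w\lambda)$ depends only on $w$, the based root system $\Phi_\lambda$, and the values of $\lambda$ on its coroots.
\end{itemize}
We also use that two primitive ideals with the same associated variety are equal if one contains the other \cite[Korollar~3.6]{BK}.

Let $\p=\l\oplus\u$ be a parabolic subalgebra with $\h\subseteq\l$. Put $\z=\z(\l)$, so that $\h^*=(\h\cap\l')^*\oplus\z^*$, and let $\rho_\u\in\z^*$ be the half-sum of the roots of $\u$. For $z\in\z^*$ and an ideal $K=\Ann E$ of $U(\l')$ define
$$\Ind_\p(K,z)=\Ann\big(U(\g)\otimes_{U(\p)}(E\otimes\C_{z-\rho_\u})\big).$$
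This ideal does not depend on the choice of $E$, is monotone in $K$, and can be formed in stages.

Let $(\l,I_0)$ be a datum of degree $d$ for $\O$, and write $I(z)=\Ind_\p(I_0,z)$. Losev's induction \cite[Thm.~1.2.1, Cor.~6.4.2 and 6.5]{Lo2}, twisted by a suitable character of $\l$, gives an algebra homomorphism
$$\Xi\colon H\longrightarrow\End(V_0)\otimes\C[\z^*]$$
whose specialisations $V(z)$ satisfy
\begin{equation}\label{ind}
I_{V(z)}=I(z)\qquad\text{for all }z\in\z^*.
\end{equation}
If $\mu\in(\h\cap\l')^*$ represents the central character of $I_0$, then $I(z)$ has central character $\mu+z$. We call $z$ {\it nonresonant} if all roots in $\Phi_{\mu+z}$ are roots of $\l$. The nonresonant points form the complement of countably many affine hyperplanes in $\z^*$.

\begin{lemma}\label{prim}
\begin{itemize}
\item[(i)] For nonresonant $z$ the ideal $I(z)$ is primitive and independent of $\p$. It equals $I_{V'}$ for a composition factor $V'$ of $V(z)$, so its associated variety is $\overline\O$.
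\item[(ii)] Let $I_0'$ be a primitive ideal of $U(\l')$ with the same central character as $I_0$. If $\Ind_\p(I_0',z)=I(z)$ for a nonresonant $z$, then $I_0'=I_0$.
\item[(iii)] Every primitive ideal with associated variety $\overline\O$ equals $I(z)$ for some datum for $\O$ and some nonresonant $z$, such that $\Phi_{\mu+z}$ has the same rank as $\l'$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\b\subseteq\p$, choose $\mu$ so that $I_0$ is the annihilator of the simple highest weight $\l'$-module with parameter $\mu$, and use this module as $E$. Put $\lambda=\mu+z$. The composition factors of the induced module have the form $L(w\lambda)$ with $w\in W_\lambda$. As $W_\lambda$ fixes $\z$, their highest weights occur in the top $\z$-eigenspace. That eigenspace is a simple $\l$-module and generates the induced module. Hence the induced module is simple and $I(z)=I_\b(\lambda)$. Now (P2) gives the independence of $\p$, while (P1) and (P3), applied to $\l'$ and $\g$, give (ii).

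By (\ref{ind}), the ideal $I(z)$ lies in $I_{V'}$ for each composition factor $V'$ of $V(z)$, and it contains a product of these ideals. Being prime, it equals one of them. This proves (i).

Given $I_\b(\lambda)$, let $\l$ be the Levi subalgebra with root system $\Phi\cap\mathbb Q\Phi_\lambda$, and let $\l\oplus\u$ be a parabolic subalgebra. By (P2) we may replace $\b$ by $(\b\cap\l)\oplus\u$. The first paragraph then writes $I_\b(\lambda)$ in the form $I(z)$. By (i), the orbit induced from $\O_0$ is dense in its associated variety. This proves (iii).
\end{proof}

\subsection{}\label{mod}
Below, $A$ denotes a finitely generated subring of $\C$, which we enlarge finitely many times. As in \cite[Sect.~2]{P3}, there are $A$-forms $H_A$ and $Q_A$, free over $A$, and $Q_A$ is free over $H_A$ on the $X^{\bf c}1_\chi$. Given a homomorphism $A\to\k$ with $p\gg0$, a subscript $\k$ denotes base change. The results of {\it loc.\,cit.} are stated for simple $\g$ and $e\ne0$. They are trivial for $e=0$ and extend to semisimple $\g$ by taking tensor products.

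We identify the $p$-centre of $U(\g_\k)$ with $\k[\g_\k]$, suppressing Frobenius twists, and regard $p$-characters as elements of $\g_\k$. We need three standard facts, valid for reductive Lie algebras and $p\gg0$; see \cite{Ja2} and \cite{P1}.
\begin{itemize}
\item[(M1)] If a simple module has Harish-Chandra character $\lambda$ and $p$-character $x$, then the semisimple part $x_s$ is conjugate to the element $\eta\in\h_\k^*$ given by $\eta(y)^p=\lambda(y)^p-\lambda(y^{[p]})$.
\item[(M2)] If $x\in\l_\k$ and the centraliser of $x_s$ lies in $\l_\k$, then $U_x(\g_\k)\otimes_{U_x(\p_\k)}-$ takes simple $U_x(\l_\k)$-modules to simple modules. (This is the Kac--Weisfeiler theorem combined with induction in stages.)
\item[(M3)] The dimension of a module with $p$-character $x$ is divisible by $p^{(\dim G_\k\cdot x)/2}$.
\end{itemize}
Let $U_S$ and $Q_S$ be the quotients of $U(\g_\k)$ and $Q_\k$ by the ideal of $S_\k$ in the $p$-centre.

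\begin{lemma}\label{morita}
\begin{itemize}
\item[(i)] The module $Q_S$ is free over $H_\k$ on the $X^{\bf c}1_\chi$ with all $c_i<p$, and $U_S\cong\End_{H_\k}Q_S\cong\Mat_{p^\delta}(H_\k)$.
\item[(ii)] Let $V$ be a simple $H_\k$-module of dimension less than $p$, with Harish-Chandra character $\lambda$. Then $Q_S\otimes_{H_\k}V$ has $p$-character $e$ if and only if $\lambda\in\h^*(\mathbb F_p)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Thm.~2.1]{P3}, the algebra $(\End_{\g_\k}Q_\k)^{\rm op}$ is free of finite rank over $\k[\chi+\m_\k^\perp]$. Moreover, it is the tensor product of $H_\k$ with the polynomial algebra on the linear equations of $S_\k$ in $\chi+\m_\k^\perp$. Hence its restriction to $S_\k$ is $H_\k$. Its fibre at $\eta\in S_\k$ is the algebra denoted $U_\eta(\g_\k,e)$ in \cite{P3}; see part (b) of the proof of Theorem~2.2 there. Thus $H_\k^{\oplus p^\delta}\to Q_S$ and $U_S\to\End_{H_\k}Q_S$ are maps of finite free $\k[S_\k]$-modules. They are bijective on every fibre by \cite[Lemmas~2.3 and 2.2(iii)]{P3}. This proves (i).

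Let $x\in S_\k$ be the $p$-character in (ii). By (M1), it is nilpotent exactly when $\lambda\in\h^*(\mathbb F_p)$. By (M3), $\dim G_\k\cdot x\le2\delta$. The only nilpotent point of $S_\k$ satisfying this bound is $e$.
\end{proof}

\subsection{}
We can now prove the main result of this section.

\begin{theorem}\label{simple}
If $z$ is nonresonant, then $V(z)$ is simple.
\end{theorem}
\begin{proof}
By Lemma~\ref{prim}(i) and (W3), the finite dimensional simple modules $V$ with $I_V=I(z)$ have a common dimension, which is at most $d$. We must show that it equals $d$. In parts (a)--(c) we assume that $a_\alpha=\langle\mu+z,\alpha^\vee\rangle$ is transcendental for every root $\alpha$ of $\u$.

\smallskip\noindent
(a) Let $u_1,\dots,u_s$ generate $I(z)$ as a left ideal. Write $u_i1_\chi=\sum_{\bf c}X^{\bf c}1_\chi\cdot h_{i,\bf c}$ with $h_{i,\bf c}\in H$. Let $\mathcal M\subseteq\Rep_d$ be the locally closed subscheme of simple representations killing all $h_{i,\bf c}$. If $V\in\mathcal M(\C)$, then $I(z)$ kills $1_\chi\otimes V$, and hence the module that this space generates. So $I(z)\subseteq I_V$, and equality follows from the associated varieties. It therefore suffices to show that $\mathcal M(\C)\ne\varnothing$.

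Suppose that $\mathcal M(\C)=\varnothing$. Choose $A$ so that:
\begin{itemize}
\item $\mu$, $z-\rho_\u$, the $u_i$ and the $h_{i,\bf c}$ are defined over $A$;
\item $V_0$ has a free $A$-form $V_{0,A}$, and $U(\l',e_0)_A\to\End V_{0,A}$ is onto;
\item $e_0+\u_A$ contains a $G(A)$-conjugate of $e$;
\item the $A$-scheme $\mathcal M_A$ is empty;
\item $A$ is flat over each polynomial ring $\Z[a_\alpha]$.
\end{itemize}
The last two conditions are achieved by localising, using Chevalley's theorem and generic flatness. For $p\gg0$ the ring $A/pA$ is nonzero, and the elements $a_\alpha^p-a_\alpha$ are not zero divisors in it. So there is a homomorphism $A\to\k$ sending every $a_\alpha$ outside $\mathbb F_p$. We take $p$ larger than all exponents in the monomials $X^{\bf c}$ above.

\smallskip\noindent
(b) Let $Q_0$ and $S_0$ be the analogues of $Q$ and $S$ for $(\l',e_0)$. The $U(\g_A)$-module induced from $(Q_{0,A}\otimes V_{0,A})\otimes A_{z-\rho_\u}$ is free over $A$, and its complexification has annihilator $I(z)$. Hence its reduction $N_\k$ is killed by the image $I_\k$ of $I(z)\cap U(\g_A)$ in $U(\g_\k)$. This intersection is stable under the divided powers of the adjoint root operators, so the $\k$-span of $I_\k$ is $G_\k$-stable.

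By Lemma~\ref{morita}(i) for $\l'$, the module $Q_{0,\k}\otimes V_{0,\k}$ has a simple quotient of dimension $dp^{(\dim\O_0)/2}$ with $p$-character in $S_{0,\k}$. Twisting it by $z-\rho_\u$ gives a simple $\l_\k$-module $M_0$ with $p$-character $x\in S_{0,\k}+\z_\k$. By (M1) and the choice of $A\to\k$, the centraliser of $x_s$ lies in $\l_\k$. By (M2),
$$M=U_x(\g_\k)\otimes_{U_x(\p_\k)}M_0$$
is simple. It has dimension $dp^\delta$, since $\dim\O=\dim\O_0+2\dim\u$. It is a quotient of $N_\k$, so $I_\k M=0$.

\smallskip\noindent
(c) We claim that $x\in G_\k\cdot S_\k$. Let $C$ be the closure of $\k^\times G_\k\cdot x$. Since $\ad x$ is invertible on $\u_\k$, all elements of $x+\u_\k$ are conjugate to $x$. Let $\gamma_0$ be the cocharacter of $L_\k$ given by the $\mathfrak{sl}_2$-triple of $e_0$. The maps $t^2\Ad\gamma_0(t^{-1})$ preserve $C$ and $\u_\k$, and they contract $x$ to $e_0$ as $t\to0$. Thus $e_0+\u_\k\subseteq C$, and so $e\in C$. The set $G_\k\cdot S_\k$ contains a neighbourhood of $e$ and is stable under $\k^\times$. The claim follows.

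Twisting $M$ by an element of $G_\k$, we may assume that $x\in S_\k$, and still $I_\k M=0$. By Lemma~\ref{morita}(i), $M\cong Q_S\otimes_{H_\k}V'$ for a simple $H_\k$-module $V'$ of dimension $d$. For $v\in V'$ we have
$$0=u_i(1_\chi\otimes v)=\textstyle\sum_{\bf c}X^{\bf c}1_\chi\otimes h_{i,\bf c}v.$$
These monomials belong to a basis of $Q_S$, so all $h_{i,\bf c}$ kill $V'$. Thus $\mathcal M_A$ has a $\k$-point, a contradiction. We conclude that the open set of $z\in\z^*$ for which $V(z)$ is simple is nonempty.

\smallskip\noindent
(d) Now let $z$ be any nonresonant point, and let $V$ be a finite dimensional simple module with $I_V=I(z)$. We use the classical argument showing that multiplicities in coherent families are polynomial. Choose $\mu$ so that $\lambda=\mu+z$ is dominant for $\Phi_\lambda$, and let $W^0$ be the stabiliser of $\lambda$ in $W$.

For $\nu\in\Lambda_0:=\Lambda\cap\z^*$, the weights $\lambda$ and $\lambda+\nu$ have the same integral coroots and agree on them. So the translation functor $T_\nu$ from $\lambda$ to $\lambda+\nu$ is an equivalence. It sends $M(\lambda)$ to $M(\lambda+\nu)$, and $L(w\lambda)$ to $L(w\lambda+\nu)$ for $w\in W_\lambda$. Also, $\Ann T_\nu N$ depends only on $\Ann N$. See \cite{BG} and \cite[Kap.~4, 5]{Ja1}. Transporting $T_\nu$ by (W1), we get a simple $H$-module $T_\nu V$ with $I_{T_\nu V}=I(z+\nu)$. Hence $\dim T_\nu V\le d$. As $z+\Lambda_0$ is Zariski dense in $\z^*$, part (c) gives equality for some $\nu$.

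By \cite[Sect.~3]{BG}, the map $F\mapsto[FM(\lambda)]$ identifies the complexified split Grothendieck group of projective functors starting at $\lambda$ with $\C[\Lambda]^{W^0}$, where $[M(\lambda+\nu)]$ is written $e^\nu$. Tensoring with a finite dimensional module $E$ acts as multiplication by its character. By (W4), the linear form $F\mapsto\dim FV$ vanishes on the ideal generated by the elements ${\rm ch}\,E-\dim E$. The quotient of $\C[\Lambda]^{W^0}$ by this ideal is a local Artinian ring, in which $e^\nu-1$ is nilpotent for $\nu\in\Lambda_0$. Therefore $\nu\mapsto\dim T_\nu V$ is a polynomial function on $\Lambda_0$. It is bounded, hence constant, and so $\dim V=d$.
\end{proof}

\section{\bf Sheets and varieties of simple modules}
\subsection{}
Let $(\l,I_0)$ be a datum of degree $d$ for $\O$, and let $\xi\colon\z^*\to\R_d$ be the morphism defined by $\Xi$. The normalised traces of free generators of $Z$ define a morphism $\R_d\to\h^*/W$. Its composite with $\xi$ is the finite morphism $z\mapsto W(\mu+z)$, so $\xi$ is finite. By Theorem~\ref{simple},
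$$\Y(\l,I_0):=\xi(\z^*)\cap\E_d$$
is a nonempty irreducible closed subset of $\E_d$, of dimension $\dim\z$.

Let $\bar\xi\colon\z^*\to\R_d/\Gamma$ be the induced morphism. For nonresonant $z$, the point $\bar\xi(z)$ is determined by the ideal $I(z)$, by (W3). Such $z$ are dense. So Lemma~\ref{prim}(i) shows that $\bar\xi$ is independent of the choices of $\p$, $V_0$ and $\Xi$. As two-sided ideals of $U(\g)$ are $G$-stable, the point $\bar\xi(z)$ depends, for every $z$, only on the $G$-conjugacy class of $(\l,I_0,z)$.

The objects attached to a second datum $(\l_1,I_1)$ will carry the subscript~$1$.

\begin{lemma}\label{cover}
Every irreducible component of $\E_d$ is a $\Gamma$-translate of $\Y(\l,I_0)$ for an isolated datum satisfying Theorem~\ref{A}{\rm(iii)}.
\end{lemma}
\begin{proof}
By Lemma~\ref{prim}(iii), Theorem~\ref{simple} and (W3), the sets $\gamma\Y(\l,I_0)$ cover $\E_d$, where $\gamma\in\Gamma$ and the datum has degree $d$ and satisfies Theorem~\ref{A}(iii). For such data $\mu$ is rational, so there are countably many of them with $\h\subseteq\l$. An irreducible complex variety is not a countable union of proper closed subsets. Hence each component is one of these sets.

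Suppose that $\Y(\l,I_0)$ is a component and $V_0$ is not isolated. Apply the preceding paragraph to $\E_d(\l',e_0)$. We obtain a Levi subalgebra $\l_1\subsetneq\l$ and a datum $(\l_1\cap\l',I_1)$ of degree $d$ for $\O_0$, with $I_0=\Ind_\q(I_1,c)$ for some parabolic subalgebra $\q$ of $\l'$ and some $c$. Then $(\l_1,I_1)$ is a datum of degree $d$ for $\O$. For $\p_1=\q+\z+\u$, induction in stages and (\ref{ind}) give
$$I(z)=\Ind_{\p_1}(I_1,c+z)=I_{V_1(c+z)}.$$
For nonresonant $z$ this ideal is prime, so it equals $I_{V'}$ for a composition factor $V'$ of $V_1(c+z)$. Then $V'$ is $\Gamma$-conjugate to $V(z)$. In particular $\dim V'=d$, so $\bar\xi(z)=\bar\xi_1(c+z)$. Thus $\Y(\l,I_0)$ lies in a translate of $\Y(\l_1,I_1)$, which has larger dimension. This is a contradiction.
\end{proof}

\begin{lemma}\label{compare}
Let $(\l,I_0)$ and $(\l_1,I_1)$ be data of degree $d$ for $\O$, the first one isolated. For all $z$ in a dense subset of $\z^*$, an equality $\bar\xi(z)=\bar\xi_1(z_1)$ implies that $(\l_1,I_1,z_1)$ is $G$-conjugate to $(\l,I_0,z)$.
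\end{lemma}
\begin{proof}
For $w\in W$ the set $\{z\mid\mu+z\in w(\mu_1+\z_1^*)\}$ is empty or an affine subspace of $\z^*$. Take $z$ nonresonant and outside those of these sets which are proper.

If $\bar\xi(z)=\bar\xi_1(z_1)$, then $\mu+z=w(\mu_1+z_1)$ for some $w$. After conjugating the second triple we may assume that $w=1$. Our choice of $z$ gives $\mu+\z^*\subseteq\mu_1+\z_1^*$. Hence $\l_1\subseteq\l$, and $z_1=c+z$ with $\mu=\mu_1+c$.

As $\bar\xi_1$ is independent of $\p_1$, we may take $\p_1=\q+\z+\u$, with $\q$ parabolic in $\l'$. Put $K=\Ind_\q(I_1,c)$. The module $V_1(z_1)$ is simple and conjugate to $V(z)$, so $I(z)=\Ind_\p(K,z)$. Let $e_2\in\l'$ be induced from the orbit of $I_1$. Losev's induction in $\l'$ gives a $d$-dimensional $U(\l',e_2)$-module $V'$ with $I_{V'}=K$. If $V_2$ is a composition factor of $V'$, then $I_{V_2}$ has central character $\mu$, and
$$I(z)\subseteq\Ind_\p(I_{V_2},z).$$
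By Lemma~\ref{prim}(i) and transitivity of induction of orbits, both ideals are primitive with associated variety $\overline\O$. So they are equal, and $I_{V_2}=I_0$ by Lemma~\ref{prim}(ii).

We may therefore take $e_2=e_0$, and then $\dim V_2=d$, so $V'=V_2$. Thus a conjugate of $V_0$ lies on the irreducible subset $\Y(\l_1\cap\l',I_1)$ of $\E_d(\l',e_0)$, which has dimension $\dim\z_1-\dim\z$. As $V_0$ is isolated, $\l_1=\l$. Then $c=0$ and $I_1=K=I_0$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{A}]
(a) Let $(\l,I_0)$ be isolated. By Lemma~\ref{cover}, $\Y(\l,I_0)$ lies in a component $\gamma\Y(\l_1,I_1)$. By Lemma~\ref{compare} the two data are conjugate, so $\Y(\l,I_0)$ is itself a component. The same lemma shows that non-conjugate isolated data give different $\Gamma$-orbits of components. Together with Lemma~\ref{cover}, this proves the bijection, (i) and (iii).

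The finite morphism $\bar\xi$ factors through the normal variety $\z^*/W(\l,I_0)$. Apply Lemma~\ref{compare} with both data equal to $(\l,I_0)$. It shows that the resulting map has one-point fibres over a dense subset of its image. So this map is birational onto the image, and (ii) follows.

\smallskip\noindent
(b) For (iv) we may assume that $\Y=\Y(\l,I_0)$. Then $\tau(\Y)$ is the zero locus of $\gr J$, where $J=\ker\Xi$. Put $D=\overline{\mathcal D(\l,e_0)}$, and recall from \cite{Bo} that $D=G\cdot(\z+\overline\O_0+\u)$.

Let $N=U(\g)/U(\g)(\u+I_0)$ and $\mathcal P=\Ann N$, so that $\mathcal P\subseteq I(z)$ for all $z$. We recall the standard proof that $\mathcal P$ has associated variety inside $D$. Let $P$ be the parabolic subgroup with Lie algebra $\p$, acting on $N$ by the adjoint action. Sending $u$ to the function $g\mapsto(\Ad g^{-1})(u)\cdot1$ embeds $U(\g)/\mathcal P$ into the space of sections of $G\times_PN$. For the PBW filtration, the associated graded of this space embeds into the sections of $G\times_P\gr N$. These are the sections of a coherent sheaf on $G/P\times\g$ supported on $G\times_P(\z+\overline\O_0+\u)$. As $G/P$ is projective, they form a finite $\C[\g]$-module supported on $D$, as required.

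By (\ref{ind}) and the freeness of $Q$, we have $\mathcal P1_\chi\subseteq QJ$. Let $u\in\mathcal P$ be an eigenvector of $\ad h$. Its PBW symbol is homogeneous for the Kazhdan grading, and the restriction of this symbol to $\chi+\m^\perp$ lies in $\gr(QJ)=(\gr Q)(\gr J)$. Such symbols span $\gr\mathcal P$. Therefore $\tau(\Y)\subseteq S\cap D$.

The nilpotent elements of $D$ form $\overline\O$, which meets $S$ only in $e$. By the graded Nakayama lemma, $S\cap D$ is finite over $\h/W$. Its image lies in that of $\z$, so $\dim(S\cap D)\le\dim\z$. Likewise $\gr(H/J)$ is finite over $\gr Z$. Hence $\dim\tau(\Y)=\dim Z/(Z\cap J)=\dim\z$. It remains to prove that $\tau(\Y)$ is irreducible.

\smallskip\noindent
(c) Let $\deg$ denote twice the polynomial degree on $\C[\z^*]$. Extend it to $F=\C(\z^*)$, to an algebraic closure of $F$ (by extending the valuation $-\deg$), and to matrices by taking the maximum over the entries. The Kazhdan filtration and the filtration by $\deg\Xi(\cdot)$ are both good filtrations of the $Z$-module $H/J$. So the two degree functions on $H/J$ differ by a bounded amount.

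Let $a\in H_n$, with symbol $\bar a\in\gr_n(H/J)$. The limit of $\frac1N\deg\Xi(a)^N$ is the largest degree of an eigenvalue of $\Xi(a)$. Thus all eigenvalues have degree at most $n$, and $\bar a$ is nilpotent exactly when they all have degree less than $n$.

For $b\in H_m$ we have $(\ad a)^Nb\in H_{m+N(n-2)}$. By Theorem~\ref{simple}, $\Xi(H)$ spans $\Mat_d(F)$ over $F$. So the eigenvalues of $\ad\Xi(a)$ have degree at most $n-2$. These are the differences of eigenvalues of $\Xi(a)$. Hence, if one eigenvalue of $\Xi(a)$ has degree $n$, then all do. It follows that
$$\bar a\text{ is not nilpotent}\iff\deg\det\Xi(a)=dn.$$
The determinant is multiplicative, so a product of two homogeneous non-nilpotent elements of $\gr(H/J)$ is not nilpotent. Thus $\sqrt{\gr J}$ is prime.
\end{proof}

\begin{rem}
The normalisation in (ii) need not be an affine space. Take $\g=\mathfrak{so}_{12}$, $\l=\mathfrak{gl}_3\oplus\mathfrak{gl}_3$ and $e_0=0$. Let $V_0$ be the tensor product of the trivial and the adjoint module of the two copies of $\mathfrak{sl}_3$, so that $d=8$. Then $e$ has Jordan type $(4,4,3,1)$, and its centraliser in the adjoint group is connected. Since $W(\l,I_0)=\{\pm1\}$, the normalisation of $\overline\Y$ is $\C^2/\{\pm1\}$.
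\end{rem}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{B}]
Suppose $\O$ is induced from $(\l,e_0)$. Inducing $e_0$ from a rigid element shows that $\dim\z(\l)\le r(e)$, with equality only if $e_0$ is rigid. This gives (i), and the necessity of the condition for equality in (ii).

By (i) applied to $\l_i'$, every finite dimensional simple $U(\l_i',e_i)$-module is isolated. Orbits meeting $S$ have dimension at least $\dim\O$, so $S\cap\overline{\mathcal D(\l_i,e_i)}=X_i$. The map $\tau$ is $\Gamma$-equivariant, and $\Gamma$ is transitive on the components of $X_i$ by Katsylo's theorem \cite{Ka}. Now (ii) follows from Theorem~\ref{A}.

For (iii) it suffices to bound the dimension of a prime quotient $R$ of $H$, of PI-degree $d$ say. There is a central $c\ne0$ such that $R[c^{-1}]$ is Azumaya of rank $d^2$ over an affine domain $C$, and $R$ has classical Krull dimension $\dim C$; see \cite[Ch.~13]{MR}. Distinct closed points of ${\rm Spec}\,C$ give non-isomorphic simple $H$-modules of dimension $d$. So $\dim C\le\dim\E_d\le r(e)$. The quotient $H^{\rm ab}$ attains the bound.
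\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
By Theorem~\ref{A}, there are finitely many families of simple modules, indexed by dense open sets $\Omega_j\subseteq\z_j^*$, such that ${\rm GL}_d\times\bigsqcup_j\Omega_j$ maps onto the simple locus of $\Rep_d$. Here $\max_j\dim\z_j=\dim\E_d$. The module at $z\in\Omega_j$ has central character $\mu_j+z$, with $\mu_j$ rational. For a suitable $A$ these statements remain true after any base change $A\to\k$, and such a base change exists for all $p\gg0$.

By Lemma~\ref{morita}, $N_d(p)$ is the number of isomorphism classes arising from the points $z\in\Omega_j(\k)\cap\z_j^*(\mathbb F_p)$. The complement of $\Omega_j$ lies in a hypersurface of degree independent of $p$. So there are $p^{\dim\z_j}(1+O(p^{-1}))$ such points. For each $j$, at most $|W|$ of them give the same module.
\end{proof}

\section{\bf Simple modules with regular central character}
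\subsection{}
Let $\widetilde\g\to\g$ be the Grothendieck simultaneous resolution, with its map to $\h$, and let $\widetilde S$ be the preimage of $S$. Let $\gamma$ be the cocharacter of $G$ with derivative $h$. The group $\mathbb G_m$ acts on $\widetilde S$ by $t^2\Ad\gamma(t^{-1})$, so that $\h^*\subset\C[\h]$ has degree $2$. A maximal torus $T$ of $C(e)$ also acts. We use the following results of Bezrukavnikov and Mirkovi\'c, which build on \cite{BMR}.

\begin{theorem}[{\cite[1.5, 1.6, 5.2, 5.3, 5.5]{BM}}]\label{bm}
There is a $G\times\mathbb G_m$-equivariant vector bundle $\mathcal T$ on $\widetilde\g$, defined over a localisation of $\Z$, such that $\mathbf A=(\End\mathcal T)^{\rm op}$ is finite over the coordinate ring of $\g\times\h$ and has the following properties.
\begin{itemize}
\item[(i)] Over $\C$, the algebra $\mathbf A_S=\mathbf A\otimes_{\C[\g]}\C[S]$ equals $(\End\mathcal T|_{\widetilde S})^{\rm op}$ and is flat over $\C[\h]$. The pairwise non-isomorphic indecomposable summands $\mathcal T_i$ of $\mathcal T|_{\widetilde S}$ admit $T\times\mathbb G_m$-equivariant structures such that $B=(\End\bigoplus_i\mathcal T_i)^{\rm op}$ is nonnegatively graded, $B_0$ is spanned by the projections $\epsilon_i$, and $\bar B=B/\h^*B$ is Koszul.
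\item[(ii)] Let $p\gg0$ and let $\lambda\in\h^*(\mathbb F_p)$ be regular. The category of finite dimensional $\g_\k$-modules with generalised Harish-Chandra character $\lambda$ and generalised $p$-character $e$ is equivalent to the category of finite dimensional $\mathbf A_\k$-modules supported at $e$. The equivalence is linear over the $p$-centre and commutes with twisting by elements of $T$. Modules with Harish-Chandra character exactly $\lambda$ correspond to modules killed by $\h_\k^*$.
\end{itemize}
\end{theorem}

As in (\ref{mod}), Frobenius twists are suppressed in (ii).

A Koszul algebra is quadratic, so $\bar B=\mathsf T(B_1)/(R)$, where $\mathsf T$ is the tensor algebra over $B_0$ and $R\subseteq B_1\otimes_{B_0}B_1$. Each $r\in R$ evaluates in $B$ to an element $\phi(r)\in B_0\otimes\h^*$. We then have
\begin{equation}\label{pres}
B\cong\big(\mathsf T(B_1)\otimes\C[\h]\big)\big/\big(r-\phi(r)\mid r\in R\big).
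\end{equation}
Indeed, the natural map from the right-hand side to $B$ is graded and is bijective modulo $\h^*$. It is therefore bijective, by flatness of $B$ and the graded Nakayama lemma.

\begin{lemma}\label{sign}
There is $\sigma\in T$ which acts as $-1$ on $\epsilon_iB_1\epsilon_i$ for every $i$.
\end{lemma}
\begin{proof}
The element $e$ is distinguished, hence even, in the Levi subalgebra $\g^T$. So $\Ad\gamma(-1)$ is central in the corresponding Levi subgroup of the adjoint group. The centre of that subgroup is connected and equals $\Ad T$. Choose $\sigma\in T$ with $\Ad\sigma=\Ad\gamma(-1)$.

The element $(\sigma,-1)\in T\times\mathbb G_m$ acts trivially on $\widetilde S$. It therefore acts on $\mathcal T_i$ by an endomorphism of degree $0$, that is, by a scalar. So it acts trivially on $\epsilon_iB\epsilon_i$, and the lemma follows.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{C}]
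Let $\lambda$ be the central character of $V$, and let $H_\lambda$ be the corresponding central quotient of $H$.

\smallskip\noindent
(a) We first show that
\begin{equation}\label{goal}
\Ext^1_{H_\lambda}(V,V)=0\quad\text{and}\quad\Rep_d\text{ is smooth at }V.
\end{equation}
By (W2), the element $\sigma$ fixes $V\in\E_d$ and acts trivially on $\Ext^1_H(V,V)$. Choose $A$ so that:
\begin{itemize}
\item $V$ has a free $A$-form $V_A$, and $H_A\to\End V_A$ is onto;
\item $\lambda$ is defined over $A$, and all $\langle\lambda,\alpha^\vee\rangle$ are units;
\item $\sigma$ and an isomorphism $V^\sigma\cong V$ are defined over $A$, and $\sigma$ acts trivially on $\Ext^1(V,V)$ in every fibre;
\item the Morita equivalence between $\mathbf A_S$ and $B$, the presentation (\ref{pres}) and Lemma~\ref{sign} hold over $A$.
\end{itemize}
This is possible because all the algebras involved are finitely presented. Each assertion in (\ref{goal}) is a constructible condition on ${\rm Spec}\,A$. After localising $A$, it holds either in all fibres or in none. By \cite[Lemma~4.4]{P3}, there are homomorphisms $A\to\mathbb F_p$ with $p$ arbitrarily large. So it suffices to prove (\ref{goal}) for $V_\k$, where $p\gg0$ and $\lambda\in\h^*(\mathbb F_p)$ is regular.

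\smallskip\noindent
(b) By Lemma~\ref{morita}(ii), the module $Q_S\otimes_{H_\k}V_\k$ has $p$-character $e$. Restrict the equivalence of Theorem~\ref{bm}(ii) to $S_\k$ and combine it with Lemma~\ref{morita}(i). This identifies the finite dimensional $H_\k$-modules having only $V_\k$ as a composition factor with the finite dimensional $B_\k$-modules having only $L_i$ as a composition factor. Here $L_i$ is the $1$-dimensional module attached to one of the $\epsilon_i$. The identification commutes with twisting by $\sigma$, so we get a $\sigma$-equivariant isomorphism
$$\Ext^1_{H_{\lambda,\k}}(V_\k,V_\k)\cong\Ext^1_{\bar B_\k}(L_i,L_i)=(\epsilon_iB_{1,\k}\epsilon_i)^*.$$
The left-hand side is a subspace of $\Ext^1_{H_\k}(V_\k,V_\k)$, so $\sigma$ acts on it as $1$. On the right-hand side $\sigma$ acts as $-1$. Hence both sides vanish.

It follows that all of $B_{1,\k}$ lies in the ideal generated by the $\epsilon_j$ with $j\ne i$. By (\ref{pres}), the quotient of $B_\k$ by this ideal is a quotient of $\k[\h]$ by linear forms. So it is a polynomial algebra. Every flat deformation of $L_i$ over a commutative local Artinian $\k$-algebra factors through this quotient. Hence the deformations of $L_i$ are unobstructed. Flat deformations are preserved by a $\k$-linear equivalence, so the same is true for $V_\k$. Thus $\Rep_d$ is smooth at $V_\k$, which proves (\ref{goal}).

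\smallskip\noindent
(c) It follows that $\E_d$ is smooth at $V$. So $V$ lies on a single component, and $\dim\Ext^1_H(V,V)=n$ by Theorem~\ref{A}.

The completion of $H$ at $\Ann_HV$ has the form $\Mat_d(R)$, where $R$ is a complete local algebra with maximal ideal $\mathfrak r$, say. The space $\Ext^1_{H_\lambda}(V,V)$ is dual to the quotient of $\mathfrak r/\mathfrak r^2$ by the image of the maximal ideal of $Z$ at $\lambda$. Since it is zero, $R$ is topologically generated by central elements. So $R$ is commutative. It is therefore the completed local ring of $\E_d$ at $V$, which is a power series ring in $n$ variables.
\end{proof}

\begin{rem}\label{sharp}
By Theorem~\ref{C}, the component with datum $(\l,I_0)$ is generically reduced whenever $I_0$ has regular central character. Such components can still meet at singular central characters. Let $e$ be subregular in $\mathfrak{so}_5$. The trivial modules of the two non-conjugate Levi subalgebras of semisimple rank $1$ give two $\Gamma$-orbits of components of $\E_1$. Their central characters are $(z+\frac12,z-\frac12)$ and $(z,\frac12)$. Both families pass through the character $W(\frac12,\frac12)$, where $U(\mathfrak{so}_5)$ has only one non-minimal primitive ideal. By (W3), two components of $\E_1$ meet there.
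\end{rem}

\begin{question}
{\it Let $V$ have regular central character, and let $q$ be the Goldie rank polynomial of $I_V$. Is $\dim\Ext^1_H(V,V)$ equal to the dimension of $\{\nu\in\h^*\mid\partial_\nu q=0\}$?}
\end{question}

\end{document}
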